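\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\re}{\operatorname{Re}}

\title[GV invariants and the holomorphic ambiguity]{Gopakumar--Vafa invariants and the holomorphic ambiguity. \\ The quintic threefold}
\author{Claude}
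\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the holomorphic ambiguity of the quintic threefold is realized by symplectic geometry. We construct a symplectic form on the quintic with the usual Gopakumar--Vafa invariants in genus at most five, and compute its genus six potential in all degrees. It differs from the usual potential by a single term, which is invisible to the holomorphic anomaly equation, the conifold gap and orbifold regularity.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Higher genus invariants of the quintic threefold}
The genus zero curve counts of the quintic threefold are well understood. The mirror theorem computes the Gromov--Witten invariants, and hence the Gopakumar--Vafa invariants. Y.-C.~Chou and Y.-P.~Lee \cite{CL} proved that the same integers give the small $J$-function of quantum $K$-theory.

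In higher genus, the \emph{holomorphic anomaly equation} \cite{BCOV} recovers the genus $g$ potential $F_g$ from lower genus, up to finitely many constants. These constants form the \emph{holomorphic ambiguity}. M.-x.~Huang, A.~Klemm and S.~Quackenbush \cite{HKQ} fix most of them by two boundary conditions, the \emph{conifold gap} and \emph{orbifold regularity}. For the mathematical treatment of this structure, see \cite{CGL, GJR, CGYZ}.

There remain $\lfloor (2g-2)/5\rfloor$ constants in genus $g$; compare the effective invariants of \cite{CJR}. They are the main obstacle to solving the quintic in all genera. In practice they are found from the Castelnuovo bound or from wall-crossing \cite{HKQ, LiuRuan, AFKPS}. These methods use the complex structure, and so far they reach only finitely many genera. Since Gromov--Witten invariants are symplectic invariants, one may hope for a further symplectic principle which fixes the remaining constants in terms of lower genus.

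We prove that there is no such principle. The quintic carries a symplectic form $\omega'$, with the same cohomology class and Chern classes as the K\"ahler form $\omega$, such that
\[
F_g(\omega')=F_g(\omega)\quad (g\le 5),\qquad F_6(\omega')=F_6(\omega)-z^2I_0(z)^{10}.
\]
Here $z$ is the algebraic coordinate of the mirror family and $I_0$ is the holomorphic period. The correction changes exactly one of the two remaining constants in genus six.

It is classical that Gromov--Witten invariants can distinguish symplectic forms on a six-manifold \cite{Ruan, IP99}; see \cite{SW} for recent work on the isotopy problem. Non-K\"ahler symplectic Calabi--Yau manifolds are studied in \cite{STY, FP}, and A.~Akhmedov \cite{Akh} constructs symplectic Calabi--Yau manifolds by symplectic sums. The point of the present example is the exact comparison with the quintic in all degrees.

\subsection{Contents of the paper}
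Section~\ref{s:1} recalls the definitions and states the result, Theorem~\ref{t:main}. Section~\ref{s:2} collects the results which we quote.

The proof is in Section~\ref{s:3}. We degenerate the quintic to a quadric and a cubic meeting along a K3 surface, in the spirit of \cite{Katz, MP}. The degeneration involves a curve of genus $76$ on the K3 surface. We replace this curve by a \emph{disconnected} symplectic surface in the same homology class, with components of genus $71$ and $6$. Disconnected symplectic hyperplane sections of the four-torus appear in \cite{Gir}. Ours comes from a real K3 surface.

Two computations are postponed to Section~\ref{s:4}. The first is by localization. The second sums the rational tails attached to the genus six component, using the mirror theorem for the fourfold swept out by a pencil of quintics. The passage to a fourfold is borrowed from open/closed duality \cite{Mayr} and the log/local correspondence \cite{vGGR}; see \cite{DKY} for related gluing formulas for periods. The appendix checks this computation against classical counts of lines.

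\section{GW, GV and the holomorphic ambiguity}\label{s:1}

\subsection{Gromov--Witten and Gopakumar--Vafa invariants}
Let $(X,\omega)$ be a closed symplectic six-manifold with $c_1=0$ and $H_2(X,\ZZ)\cong\ZZ$. Write $\GW_{g,d}$ for its Gromov--Witten invariant in genus $g$ and degree $d$, and put
\[
F_g(\omega):=\sum_{d\ge1}\GW_{g,d}\,Q^d .
\]
We omit the degree zero terms, which are topological. The Gopakumar--Vafa invariants are defined by
\begin{equation}\label{e:GV}
\sum_{g\ge0}F_g\,\lambda^{2g-2}=\sum_{g\ge0}\sum_{d,k\ge1}\frac{\GV_{g,d}}{k}\Big(2\sin\frac{k\lambda}{2}\Big)^{2g-2}Q^{kd}.
\end{equation}
They are integers by \cite{IP18}.

\subsection{The holomorphic ambiguity}\label{s:amb}
For a class $D$ of degree two and $n\in\ZZ$, put
\[
(D)_n:=\frac{\prod_{j\le n}(D+j)}{\prod_{j\le0}(D+j)} .
\]
The period $I_0(z)=\sum_d\frac{(5d)!}{(d!)^5}z^d$ and the mirror map $Q=Q(z)$ of the quintic are given by
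\begin{equation}\label{e:I}
\sum_{d\ge0}z^{d+H}\frac{(5H)_{5d}}{(H)_d^5}=I_0(z)\,(1+H\log Q)+O(H^2).
\end{equation}

Let $g\ge2$ and $Y=(1-5^5z)^{-1}$. Finite generation and the genus $g$ anomaly equation are preserved by the substitution
\begin{equation}\label{e:amb}
F_g\longmapsto F_g+I_0^{2g-2}\,p(z),\qquad p=Y^{1-g}\sum_{i=0}^{3g-3}a_iY^i .
\end{equation}
The conifold gap prescribes the polar part at $z=5^{-5}$, so it is preserved exactly when $p$ is a polynomial in $z$. Orbifold regularity is then preserved exactly when $\deg p\le(2g-2)/5$. The degree zero term is preserved when $p(0)=0$. See \cite{HKQ, GJR}. The freedom left by all these conditions is therefore
\begin{equation}\label{e:left}
p(z)=\sum_{1\le d\le(2g-2)/5}c_dz^d .
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Let $X\subset\PP^4$ be a smooth quintic threefold with its K\"ahler form $\omega$. There is a symplectic form $\omega'$ on $X$, with $[\omega']=[\omega]$ and $c_1(\omega')=0$, such that
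\[
F_g(\omega')=F_g(\omega)\quad\text{for } 0\le g\le5,\qquad
F_6(\omega')=F_6(\omega)-z^2I_0(z)^{10}.
\]
\end{theorem}

The correction has the form \eqref{e:amb}, \eqref{e:left} with $g=6$ and $(c_1,c_2)=(0,-1)$. This gives the following.

\begin{corollary}
Through genus six, the potentials of $\omega'$ satisfy each of the conditions of Section~\ref{s:amb} which those of $\omega$ satisfy, and they have integral Gopakumar--Vafa invariants. Thus these conditions, together with the diffeomorphism type, the symplectic class, the Chern classes and all invariants of lower genus, do not determine $F_6$ for symplectic Calabi--Yau threefolds.
\end{corollary}

We have $zI_0^5=Q-170Q^2-41475Q^3+\cdots$. By \eqref{e:GV}, the differences $\delta_d=\GV_{6,d}(\omega')-\GV_{6,d}(\omega)$ satisfy $\sum_{d,k}\delta_dk^9Q^{kd}=-(zI_0^5)^2$. The first values are
\begin{center}
\begin{tabular}{|l|r|r|r|r|}
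\hline
$d$ & 1 & 2 & 3 & 4\\ \hline
$\GV_{6,d}(\omega)$ & 0 & 0 & 0 & 0\\ \hline
$\GV_{6,d}(\omega')$ & 0 & $-1$ & 340 & 54562\\ \hline
\end{tabular}
\end{center}
So $\omega'$ violates the Castelnuovo bound. On the other hand, the numbers $2875$, $609250$, \dots\ which enter the formula of \cite{CL} are the same for both forms.

\begin{remark}
We do not prove the anomaly equation for $\omega'$ beyond genus six. The theorem also leaves open that the constants for $\omega$ are fixed by finer data, such as the Fukaya category.
\end{remark}

\section{Review of sums, localization and the mirror theorem}\label{s:2}
The sum formula and virtual localization will be used in the symplectic category. We take them, in their standard forms, as given. For projective manifolds the symplectic and algebraic Gromov--Witten invariants agree \cite{LT}.

\subsection{The sum formula}
Let $D$ be a smooth symplectic divisor in a closed symplectic manifold $M$. Consider connected relative stable maps of genus $g$ and class $\beta$, with $\ell$ contact points of given orders on given components of $D$. We call the pushforward of the virtual class to $D^\ell$ a \emph{relative class}. If $\dim_\RR M=6$ and $c_1(M)=[D]$, it lies in $H_{2\ell}(D^\ell,\QQ)$.

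\begin{theorem}[\cite{LR, IP04, Li, Par}]\label{t:sum}
Let $X$ be the symplectic sum \cite{Gom} of a chain of manifolds glued along disjoint smooth divisors. The genus $g$ invariants of $X$, summed over the curve classes with a given image in the union of the pieces, are sums over connected graphs. A vertex $v$ is labelled by a piece, a curve class and a genus $g_v$. An edge $e$ joins vertices in adjacent pieces and has a weight $k_e\ge1$. One has $g=\sum g_v+b_1$. The graph contributes
\[
\frac{\prod_e k_e}{|\mathrm{Aut}|}\ \Big(\prod_v\text{relative class of }v\Big)\cdot\Big(\prod_e\text{diagonal}\Big).
\]
A primary insertion coming from the union of the pieces is distributed over the vertices. The same formula holds for relative classes if a further divisor is left unglued.
\end{theorem}

See \cite{TZ} for this formulation and for a critical account of the earlier proofs. The smooth fibre of a projective semistable degeneration without triple points is the symplectic sum of the components of the central fibre.

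\subsection{Virtual localization}\label{s:loc}
Suppose that the circle acts on $M$, preserving the symplectic form and a tame almost complex structure, and fixing $D$ pointwise. Then the virtual class of relative stable maps is
\[
\sum_F\frac{[F]^{\vir}}{e(N_F^{\vir})},
\]
summed over the components $F$ of the fixed locus. The class $[F]^{\vir}$ is defined by the weight zero part of the deformation complex, and $N_F^{\vir}$ is the rest. See \cite{GP, GV} for the algebraic statements, including the fixed loci with components in the expansion along $D$ (the \emph{rubber}). See \cite{ChenLi, ChenTian} for localization in the symplectic category.

\subsection{The mirror theorem}
Let $V$ be a smooth complete intersection of nef divisors $N_j$ in a smooth projective toric variety with toric divisors $D_i$. Assume that $\sum D_i-\sum N_j$ is nef. Choose a nef basis $p_a$ of the second cohomology of the toric variety and put
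\[
I=\sum_\beta\ \prod_a z_a^{\,p_a\cdot\beta+p_a}\ \frac{\prod_j(N_j)_{N_j\cdot\beta}}{\prod_i(D_i)_{D_i\cdot\beta}} .
\]
Here and in the next formula, $\beta$ runs over the effective classes with $c_1(V)\cdot\beta=0$.

\begin{theorem}[\cite{Giv}]\label{t:mirror}
Let $I^{(0)}$ and $I^{(2)}$ be the components of $I$ in $H^0$ and $H^2$, and let $T=I^{(2)}/I^{(0)}$. After pairing on $V$ with any class from the toric variety,
\[
\frac{I}{I^{(0)}}=e^{T}\Big(1+\sum_{\beta\neq0}e^{T\cdot\beta}\,\ev_*\frac{[\M_{0,1}(V,\beta)]^{\vir}}{1-\psi}\Big).
\]
\end{theorem}

\subsection{K3 surfaces and six-manifolds}
We use the Torelli theorems for K3 surfaces, the surjectivity of the period map, Saint-Donat's results on linear systems, and the connectedness of the moduli space of polarized K3 surfaces of given degree; see \cite{Huy}. An even nondegenerate lattice of rank at most $11$ with at most three positive squares embeds primitively in the K3 lattice $\Lambda$ \cite[Theorem~1.12.4]{Nik}.

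By C.~T.~C.~Wall \cite{Wall}, a closed simply connected spin six-manifold with torsion-free homology and second cohomology $\ZZ H$ is determined up to diffeomorphism by $H^3$, $p_1\cdot H$ and its Euler characteristic.

\section{Proof of the theorem}\label{s:3}

\subsection{Outline of the proof}
Let $f_2,f_3,f_5$ be general forms of degrees $2,3,5$ on $\PP^4$. Put
\[
Y_1=\{f_2=0\},\quad Y_2=\{f_3=0\},\quad K=Y_1\cap Y_2,\quad \Gamma_0=K\cap\{f_5=0\}.
\]
The hyperplane class is always denoted by $H$. The K3 surface $K$ has a K\"ahler form $\omega_K$ in the class $H$, and $H^2=6$. Its normal bundles in $Y_1$ and $Y_2$ are $L_1=\OO_K(3)$ and $L_2=\OO_K(2)$. There are four steps.

\medskip
\noindent\textbf{(1)}. In Proposition~\ref{p:K3} we find disjoint symplectic surfaces $C_1,C_2\subset K$, of genus $71$ and $6$, with $[C_1]+[C_2]=5H$.

\medskip
\noindent\textbf{(2)}. To each symplectic surface $\Gamma\subset K$ in the class $5H$ we attach a symplectic sum $X_\Gamma=Y_1\#N_\Gamma\#Y_2$. For $\Gamma=\Gamma_0$ it is the K\"ahler quintic. For $\Gamma=C_1\sqcup C_2$ it is diffeomorphic to the quintic, by Proposition~\ref{p:top}.

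\medskip
\noindent\textbf{(3)}. In Proposition~\ref{p:diff} we show that the two manifolds have the same invariants in genus at most five, and that in genus six the difference is $-\big(Qe^{\Phi(-1)}\big)^2$. Here $\Phi$ is a generating function of rational tails.

\medskip
\noindent\textbf{(4)}. In Proposition~\ref{p:tails} we show that $Qe^{\Phi(-1)}=zI_0^5$.

\subsection{A disconnected symplectic surface}

\begin{proposition}\label{p:K3}
The symplectic manifold $(K,\omega_K)$ contains disjoint closed connected symplectic surfaces $C_1$ and $C_2$, of genus $71$ and $6$ and of degree $28$ and $2$, with $[C_1]+[C_2]=5H$. The classes $H$ and $[C_2]$ span a primitive sublattice of rank two.
\end{proposition}

\begin{proof}
\emph{The lattice.} Let $\Pi=\ZZ h\oplus A\oplus A'$, where $h^2=2$ and $A,A'$ are negative definite root lattices of type $A_4$, with simple roots $E_i$ and $E_i'$. Put
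\[
C=10h-(3E_1+6E_2+4E_3+2E_4)-(2E_1'+4E_2'+6E_3'+3E_4').
\]
Then $C\cdot h=20$ and $C\cdot E_2=C\cdot E_3'=5$. The other simple roots are orthogonal to $C$, and $C^2=140$. Add an orthogonal vector $c$ with $c^2=10$ and put
\[
H=(C+c)/5,\qquad \Lambda_0=(\Pi\oplus\ZZ c)+\ZZ H .
\]
We have $H^2=6$, $H\cdot C=28$ and $H\cdot c=2$. The lattice $\Lambda_0$ is even of signature $(2,8)$, and we embed it primitively in $\Lambda$.

Since $C\notin5\Pi$, we have $\Lambda_0\cap\QQ c=\ZZ c$. Also $\Lambda_0\cap c^\perp=\Pi$. If $aC+bc\in\Lambda$ with $a,b\in\QQ$, then pairing with $E_2$ gives $5a\in\ZZ$, and subtracting $5aH$ leaves an element of $\ZZ c$. So $\ZZ H+\ZZ c$ is primitive.

Define an involution $\tau$ of $\Lambda_\QQ$ by
\[
\tau c=c,\qquad \tau h=-h,\qquad \tau E_i=-E_i',\qquad \tau=-1\ \text{ on }\Lambda_0^\perp .
\]
Let $Z=E_1+2E_2+2E_3+E_4$, and define $Z'$ likewise. Then $\tau H=H-4h+Z+Z'$ lies in $\Lambda_0$. The invariant subspace of $\tau$ is spanned by $c$ and the vectors $\alpha_i=E_i-E_i'$. These five vectors span a lattice of discriminant $800$ in which all products are even. Adjoining
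\[
H+\tau H=(2c-\alpha_1-2\alpha_2+2\alpha_3+\alpha_4)/5
\]
gives an overlattice $S\subset\Lambda$ of index $5$. It has rank $5$ and discriminant $2^5$, and its products are still even. Hence $S^*=\frac12S$. Therefore $\tau=2\,\mathrm{pr}_S-1$ preserves $\Lambda$.

\smallskip
\emph{A real K3 surface.} Choose a very general $v\in\Lambda_0^\perp\otimes\RR$ with $v^2=10$. Let $\rho\in(A\oplus A')_\QQ$ have product $1$ with every simple root, and put $\kappa=h+\epsilon\rho$ with $\epsilon>0$ small. No root of $\Pi$ is orthogonal to $\kappa$. So there is a marked K3 surface $M$ with K\"ahler class $\kappa$ and with a holomorphic two-form $\sigma$ of class $c+iv$. Its Picard lattice is $\Pi$. The class $h$ is nef, and the curves orthogonal to it are the $(-2)$-curves $E_i,E_i'$. Since $\tau[\sigma]=[\bar\sigma]$ and $\tau\kappa=-\kappa$, the Torelli theorem gives an antiholomorphic involution $\iota$ of $M$ inducing $\tau$. It exchanges $E_i$ and $E_i'$.

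Let $R$ be the fixed locus of $\iota$. It is totally real and $\operatorname{Im}\sigma$ vanishes on it, so $\re\sigma$ is an area form on $R$. We use it to orient $R$. The two chains of $(-2)$-curves are disjoint and are exchanged by $\iota$, so $R$ misses them. The class of a component of $R$ is thus $\tau$-invariant and orthogonal to the $\alpha_i$. It is therefore a positive multiple of $c$. Two such classes have positive product, so $R$ is connected. The Lefschetz formula gives $\chi(R)=2+5-17=-10$. Hence $R$ has genus $6$. Moreover $[R]^2=-\chi(R)=10$, so $[R]=c$.

\smallskip
\emph{A divisor without real points.} As $h\cdot\Pi=2\ZZ$, the system $|h|$ has no base points. It presents $M$ as the resolution $p:M\to\PP^2$ of a double plane. The branch sextic has two singular points $x,x'$, of type $A_4$. The involution $\iota$ descends to complex conjugation on $\PP^2$, and $x'=\bar x$.

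Let $m=0$ be the real line through $x$ and $x'$, and let $l=0$ be the tangent line of the sextic at $x$. These lines are distinct. Otherwise one line would meet the sextic with multiplicity at least $4$ at both points, and would be a component; this is impossible, as an $A_4$ singularity has one branch. It follows that for $r>0$ the conic
\[
l\,\bar l+r\,m^2=0
\]
has no real points. In the local model $UV=T^5$ of the double plane, the functions $T,U,V$ vanish along the $E_i$ to orders $(1,1,1,1)$, $(1,2,3,4)$ and $(4,3,2,1)$. The function $l$ is a multiple of $U-V$ modulo the square of the maximal ideal. So the divisors of $l$ and $m^2$ both contain $Z$. The conic therefore pulls back to $B_r+Z+Z'$ with $B_r$ effective.

Let $q$ be any conic without real points. The divisor
\[
D=3B_r+2p^*q+(2E_3+E_4)+(E_1'+2E_2')
\]
has class $C$ and is disjoint from $R$. An irreducible curve other than the $E_i,E_i'$ is not a component of $D$ for general $r$ and $q$. Also $C\cdot E_i\ge0$ and $C\cdot E_i'\ge0$. Hence $C$ is nef and big, and $H^1(M,\OO(C))=0$.

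Now move $v$ to a nearby very general vector of square $10$ orthogonal to $C$ and $c$. We obtain a nearby complex structure $M'$ on the same manifold, with $\operatorname{Pic}M'=\ZZ C$. Its two-form $\sigma'$ has $[\re\sigma']=c$, and $\re\sigma'$ is still positive on $R$. By the vanishing of $H^1$, the divisor $D$ deforms to $M'$, and it stays disjoint from $R$. On $M'$ the class $C$ is very ample. A small perturbation gives a smooth connected curve $C_1\in|C|$, of genus $71$, disjoint from $C_2:=R$.

\smallskip
\emph{The symplectic form.} Let $\theta$ be a section defining $C_1$. Choose a Hermitian metric on $\OO(C)$ whose Chern form $\kappa_0$ is K\"ahler. For $\delta>0$ we have
\[
\kappa_\delta:=\kappa_0+\frac{i}{2\pi}\partial\bar\partial\log(|\theta|^2+\delta)\ \ge\ \frac{\delta}{|\theta|^2+\delta}\,\kappa_0 .
\]
So $\kappa_\delta$ is a K\"ahler form in the class $C$. It tends to zero near $C_2$ as $\delta\to0$. The form $(\kappa_\delta+\re\sigma')/5$ has class $H$ and tames the complex structure. It is positive on $C_1$, and it is positive on $C_2$ for small $\delta$.

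Deform $\kappa_\delta$ linearly to the Ricci-flat form in its class. By Moser's theorem, our form is isotopic to a parallel self-dual form of a hyperk\"ahler metric. That is a K\"ahler form for another complex structure, polarized by $H$. The moduli space of polarized K3 surfaces of degree $6$ is connected. A second application of Moser's theorem identifies our symplectic manifold with $(K,\omega_K)$.
\end{proof}

\subsection{The symplectic sum}
Let $\Gamma\subset K$ be a closed symplectic surface in the class $5H$. Choose a smooth section $f$ of $L_1\otimes L_2$ which cuts out $\Gamma$ transversally, with its orientation. The \emph{neck} is the conic bundle
\[
N_\Gamma=\{[u:v:o]\ :\ uv=f\,o^2\}\subset\PP(L_1\oplus L_2\oplus\CC),\qquad \pi:N_\Gamma\to K .
\]
It is smooth. Its sections $K_1=\{v=o=0\}$ and $K_2=\{u=o=0\}$ have normal bundles $L_1^{-1}$ and $L_2^{-1}$. The fibre over a point of $\Gamma$ is the union of two \emph{half fibres} $\{v=0\}$ and $\{u=0\}$. The circle acts on $(u,v)$ with weights $(1,-1)$. Its fixed set consists of $K_1$, $K_2$ and a copy $\{u=v=0\}$ of $\Gamma$, whose normal bundle is $L_1\oplus L_2$.

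Choose an $\omega_K$-tame almost complex structure on $K$. We may arrange that near $\Gamma$ it is integrable and $L_1$, $L_2$, $f$ are holomorphic. Using a connection away from $\Gamma$, lift it to an invariant almost complex structure $J$ on $N_\Gamma$ with holomorphic fibres. Let $\vartheta$ be a closed invariant two-form, dual to $\{o=0\}$ and positive on the fibres of the $\PP^2$-bundle. For small $\epsilon>0$ the form $\pi^*\omega_K+\epsilon\vartheta$ tames $J$. Its restriction to $K_i$ is close to $\omega_K$ and has class proportional to $H$, so it is isotopic to a multiple of $\omega_K$. After rescaling the forms on $Y_1$ and $Y_2$, we can form the symplectic sum
\[
X_\Gamma=Y_1\ \#_{K_1}\ N_\Gamma\ \#_{K_2}\ Y_2 .
\]

Blowing up $\{f_2=f_3=t=0\}$ in the family $f_2f_3=t^2f_5$ gives a semistable degeneration with central fibre $Y_1\cup N_{\Gamma_0}\cup Y_2$. So $X_{\Gamma_0}$ is deformation equivalent to the K\"ahler quintic.

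\begin{proposition}\label{p:top}
Let $X'=X_{C_1\sqcup C_2}$. Then $c_1(X')=0$, and there is a diffeomorphism from $X'$ to the quintic which takes the symplectic class to a positive multiple of $H$.
\end{proposition}

\begin{proof}
Write $N$ for the neck and $X_0=Y_1\cup N\cup Y_2$. Up to homotopy, $X_0$ is obtained from $X'$ by attaching disc bundles over $K_1$ and $K_2$. Since $X_0$ is simply connected, $\pi_1(X')$ is normally generated by the two meridians. Each meridian bounds a disc in a half fibre. So $X'$ is simply connected, and there is an exact sequence
\[
0\to H_2(X')\to H_2(X_0)\to\ZZ^2\to0 .
\]

The neck is the blow-up of $\PP(L_1\oplus\CC)$ along a copy of $C_1\sqcup C_2$. The exceptional divisor $D_i$ over $C_i$ is formed by the half fibres $\{u=0\}$. Thus
\[
\beta\mapsto(\pi_*\beta,\ K_1\cdot\beta,\ D_1\cdot\beta,\ D_2\cdot\beta)
\]
identifies $H_2(N)$ with $H_2(K)\oplus\ZZ^3$. A class $\gamma$ on $K_1$ goes to $(\gamma,-3H\cdot\gamma,0,0)$. A class $\gamma$ on $K_2$ goes to $(\gamma,0,C_1\cdot\gamma,C_2\cdot\gamma)$. By Mayer--Vietoris, $H_2(X_0)$ is isomorphic to the cokernel of
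\[
H_2(K)\to\ZZ^5,\qquad \gamma\mapsto(H\cdot\gamma,\ H\cdot\gamma,\ 3H\cdot\gamma,\ C_1\cdot\gamma,\ C_2\cdot\gamma).
\]
The classes $H,C_1,C_2$ span a primitive lattice of rank two, so the cokernel is $\ZZ^3$. Hence $H_2(X')=\ZZ$. By duality, all the homology of $X'$ is torsion free.

The classes $H$ on $Y_1$, $Y_2$ and $\pi^*H$ on $N$ give a class $H$ on $X'$ with $H^3=2+0+3=5$. It must be a generator. The tangent bundle of $X'$ is glued from the logarithmic tangent bundles of the pieces. So $c_1\cdot H^2$, $p_1\cdot H$ and $c_3$ are sums of logarithmic characteristic numbers of the pieces. Those of the neck do not depend on $f$, because the neck is the zero locus of a section of a fixed line bundle on a fixed $\PP^2$-bundle. The three numbers are therefore those of $X_{\Gamma_0}$. In particular $c_1=0$, so $X'$ is spin, and Wall's theorem applies. Finally, the symplectic class is a multiple of $H$ with positive cube.
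\end{proof}

\subsection{Comparison of the graph sums}
We apply Theorem~\ref{t:sum} to $X_\Gamma$. Call a vertex in the neck \emph{vertical} if its class satisfies $\pi_*\beta=0$. In the next two lemmas we fix the genus and the contact orders, and sum the relative classes over all $\beta$ with the given $\pi_*\beta$. The lemmas are proved in Section~\ref{s:neck}.

\begin{lemma}\label{l:vert}
In every genus, the vertical relative classes of $N_\Gamma$ do not depend on $\Gamma$. In genus zero the nonzero ones are:
\begin{enumerate}
\item $\frac1k[\Delta]\in H_4(K^2)$, for one contact of order $k$ on each of $K_1$ and $K_2$;
\item $\frac{(-1)^{k-1}}{k^2}\,5H\in H_2(K)$, for a single contact of order $k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:hor}
Let $g\le6$ and $\pi_*\beta\ne0$. For $\Gamma=\Gamma_0$ all relative classes vanish. For $\Gamma=C_1\sqcup C_2$ they vanish unless $g=6$ and $\pi_*\beta=[C_2]$. In that case, for any $\ell\ge0$ contacts of orders $k_1,\dots,k_\ell$, distributed in any way between $K_1$ and $K_2$, the relative class is
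\[
-(-1)^{k_1+\dots+k_\ell}\,[C_2]^{\times\ell}.
\]
\end{lemma}

\begin{definition}
A \emph{tail} of weight $k$ on side $i$ is a graph of genus zero as in Theorem~\ref{t:sum}, with one extra half-edge of weight $k$ at a vertex in $Y_i$. By a dimension count, its contribution is a class in $H_2(K,\QQ)$. Let $T^i_k$ be the sum of these contributions, each weighted by $Q^{\deg}$.
\end{definition}

By the two lemmas, $T^i_k$ is the same for both choices of $\Gamma$. It is a multiple of $H$. Indeed, the relative classes of $(Y_i,K)$ are invariant under the monodromy of $K$ in $|-K_{Y_i}|$, and the invariant classes in $H^2(K,\QQ)$ are the multiples of $H$. So if multiples of $H$ are inserted at all contacts but one, the remaining contact carries a multiple of $H$. The claim follows by induction on the size of the tail. Write $T^i_k=t^i_kH$ and put
\[
\Phi(x)=\sum_{k\ge1}k\,\big(t^1_k\,x^k+t^2_k\,x^{-k}\big).
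\]
A tail of degree $d$ has weight at most $3d$. So $\Phi$ lies in $Q\cdot\QQ[x^{\pm1}][\![Q]\!]$.

\begin{proposition}\label{p:diff}
We have $F_g(X')=F_g(X_{\Gamma_0})$ for $g\le5$, and
\[
F_6(X')-F_6(X_{\Gamma_0})=-Q^2e^{2\Phi(-1)} .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:vert}, the graphs whose neck vertices are all vertical contribute equally to the two manifolds. By Lemma~\ref{l:hor}, other graphs of genus at most six occur only for $X'$, and only in genus six. Such a graph has one vertex of genus six, of degree $H\cdot C_2=2$. The rest of the graph is an unordered collection of tails attached to this vertex. A tail of weight $k$ receives the edge factor $k$ and the sign $(-1)^k$, and it is intersected with $C_2$. The sum over all collections is
\[
-Q^2\exp\Big(\sum_{k\ge1}(-1)^kk\ C_2\cdot(T^1_k+T^2_k)\Big)=-Q^2e^{2\Phi(-1)} .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
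The last ingredient is proved in Sections~\ref{s:four} and~\ref{s:mirror}.

\begin{proposition}\label{p:tails}
$Qe^{\Phi(-1)}=z\,I_0(z)^5$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:top}, we can transport the symplectic form of $X'$ to the quintic and rescale it to have class $[\omega]$. Call the result $\omega'$. It has $c_1=0$. Its potentials are given by Propositions~\ref{p:diff} and~\ref{p:tails}.
\end{proof}

\section{Some computations of contributions from the neck and the tails}\label{s:4}

\subsection{The neck}\label{s:neck}
There is a complex structure on $K$, tamed by $\omega_K$, which has no holomorphic curves: take a very general small deformation of the given one. Near $K_1$ and $K_2$ we change the horizontal part of $J$ to this structure, through $\omega_K$-tame structures. The new $J$ is invariant and has holomorphic fibres, and it is tame for small $\epsilon$. Now every rubber component lies over a single point of $K$. Any other component of a fixed relative stable map either maps into the fixed copy of $\Gamma$, or covers a fibre or a half fibre. Let $\lambda$ be the equivariant parameter.

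\begin{proof}[Proof of Lemma~\ref{l:vert}]
The components of $\Gamma$ have positive degree. So a fixed map with $\pi_*\beta=0$ has no component covering one of them. Being connected, it lies over one point of $K$, and it has $\ell\ge1$ contacts. By localization, the relative class is pushed forward from the small diagonal $K\subset K^\ell$. It has complex dimension $\ell$, so it vanishes for $\ell>2$.

For $\ell=2$ the class is a multiple of $[\Delta]$, and the coefficient is computed over a point of $K\setminus\Gamma$. For $\ell=1$ the fixed maps lie over $\Gamma$, because a full fibre meets both $K_1$ and $K_2$. The class is then a combination of the components of $\Gamma$, and each coefficient is computed over one point. Over a point, the bundles pulled back from $K$ are trivial, and the localization formula involves only the weights. Hence the coefficients are universal. Since $[\Gamma]=5H$, the first statement follows.

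Now let the genus be zero. For $\ell=2$ the only map is the totally ramified cover of a fibre, which counts $1/k$.

For $\ell=1$, consider first the degree $k$ cover of the half fibre $\{v=0\}$, totally ramified at both ends. We call it a \emph{leg}. The logarithmic tangent bundle pulls back to $\OO(k)\oplus\OO\oplus\OO(-k)$. The nonzero weights on $H^0$ are $j\lambda/k$ for $1\le j\le k$. The weights on $H^1$ are $-j\lambda/k$ for $1\le j\le k-1$. Including the $k$ automorphisms, the leg contributes
\begin{equation}\label{e:leg}
\frac1k\cdot\frac{(-1)^{k-1}(k-1)!\,(\lambda/k)^{k-1}}{k!\,(\lambda/k)^k}=\frac{(-1)^{k-1}}{k\lambda}.
\end{equation}
Its end on $\Gamma$ is neither marked nor nodal, which gives a further factor $\lambda/k$. The product is $(-1)^{k-1}/k^2$.

Every other fixed map of genus zero with one contact consists of a rubber curve joined to $n\ge2$ legs. Each leg imposes the same condition, namely that the rubber curve lie over $\Gamma$. The weight zero obstruction bundle therefore contains $n-1$ copies of the normal bundle of $\Gamma$ in $K$. This bundle is trivial over a point, so these maps contribute zero. For the other half fibre, replace $\lambda$ by $-\lambda$.
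\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hor}]
A fixed map with $\pi_*\beta\ne0$ has a component covering a component of $\Gamma$. The genera of $\Gamma_0$, $C_1$, $C_2$ are $76$, $71$, $6$. Since $g\le6$, the only possibility is that $g=6$ and that the map consists of one isomorphic copy of $C_2$, with vertical trees of genus zero attached. All contacts then lie over $C_2$. So the relative class is a multiple of $[C_2]^{\times\ell}$.

We compute the coefficient over $\ell$ distinct points of $C_2$. There each tree carries exactly one contact. A tree with a rubber component has at least two legs, and it contributes zero as before. So each tree is a single leg.

The curve $C_2$ has normal bundles $L_1$ and $L_2$, of degrees $6$ and $4$ and of weights $\lambda$ and $-\lambda$. Their Euler characteristics are $1$ and $-1$. So $C_2$ contributes $(-\lambda)/\lambda=-1$. A leg of weight $k$ contributes \eqref{e:leg}. Its node contributes the weights $\lambda\cdot(-\lambda)$ of the normal space, divided by the weight $\lambda/k$ of the smoothing. The product is
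\[
\frac{(-1)^{k-1}}{k\lambda}\cdot\frac{-\lambda^2}{\lambda/k}=(-1)^k .
\]
The result is the same on the other side.
\end{proof}

\subsection{The tails and a fourfold}\label{s:four}
Let $P\to\PP^4$ be the toric $\PP^1$-bundle with fibre coordinates $[a:b]$, where $a/b$ has degree $3$. Put $\eta=[a=0]$ and $\xi=[b=0]$. Then
\[
\xi=\eta-3H,\qquad \xi\eta=0,
\]
and $H,\eta$ generate the nef cone. Let $[s_0:s_1]$ be coordinates on another $\PP^1$, with point class $\varphi$, and put $s=s_1/s_0$. Choose a second general cubic $f_3'$ and put $G=s_0f_3+s_1f_3'$. Consider the family
\begin{equation}\label{e:V}
af_2=bf_5,\qquad t^2a\,s_1=b\,G\qquad\text{in }P\times\PP^1 .
\end{equation}
The first equation defines the blow-up of $\PP^4$ along $\{f_2=f_5=0\}$. For small $t\neq0$, the two equations define a smooth fourfold $V$. It is a complete intersection of the nef classes $\eta+2H$ and $\eta+\varphi$, and $c_1(V)=\varphi$.

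The general fibre of $s:V\to\PP^1$ is a quintic. The fibre over $s=0$ is $Y_1\cup_KY'$, where $Y'$ is the blow-up of $Y_2$ along $\Gamma_0$. On $V$ we have $\xi=[Y_1]$ and $[K]=3H\xi$. On $K$ we have $\xi=-3H$ and $\varphi=0$. Using the genus zero one-point invariants of $V$, put
\[
\mathcal G(Q,y)=\sum_{\beta\ne0,\ \varphi\cdot\beta=0}\big\langle[K]\big\rangle^V_{0,1,\beta}\ Q^{H\cdot\beta}y^{\xi\cdot\beta}.
\]

\begin{lemma}\label{l:four}
$y\partial_y\mathcal G=-18\,\big(\Phi(-1/y)+5\log(1-y)\big)$.
\end{lemma}

\begin{proof}
Blow up $\{b=G=t=0\}$ in the family \eqref{e:V}. Near this locus $a\ne0$, and the family is $bG=t^2s_1$. The result is a projective semistable degeneration of $V$. Its central fibre is a chain
\[
(Y_1\times\PP^1)\ \cup\ W\ \cup\ \{G=0\}.
\]
The middle piece $W$ is the conic bundle $uv=s_1o^2$ over the K3-fibred threefold $\mathcal K=\{b=G=0\}$, and both double loci are copies of $\mathcal K$. Over $s=0$, the conic bundle has two components $W_1=\{v=0\}$ and $W_2=\{u=0\}$, which meet $Y_1$ and $Y'$ respectively. The surface $K\subset V$ specializes to $W_1\cap W_2$. On this surface $[W_1]=-3H$ and $[W_2]=3H$.

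Apply Theorem~\ref{t:sum}. Every vertex has degree zero over $\PP^1$, and the marked vertex lies in $W$ over $s=0$. Each subtree attached to the marked vertex contributes a divisor class on $\mathcal K$. Only its restriction to the fibre over $s=0$ matters, and this can be computed on a nearby fibre. There the chain is $Y_1$, a $\PP^1$-bundle over $K$, and $Y'$, up to deformation. In genus zero the virtual class of the total space restricts to that of the fibre. The $\PP^1$-bundle contributes only covers of its fibres, and $Y'$ is the sum of $N_{\Gamma_0}$ and $Y_2$. By Lemma~\ref{l:vert}, the subtrees arriving with weight $k$ therefore sum to
\[
t^1_kH\ \text{ from the side of }Y_1,\qquad
t_k'H:=\Big(t^2_k+\frac{5(-1)^{k-1}}{k^2}\Big)H\ \text{ from the side of }Y' .
\]
These subtrees contribute nothing to $\xi\cdot\beta$. So $\xi\cdot\beta$ is the intersection number of the marked vertex with $W_1$. We need only the terms in which it is nonzero.

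Suppose that the marked vertex has $\ell$ edges. After the insertion, its class has complex dimension $(1+\ell+1)-2=\ell$. Near $s=0$, the space $W$ is a bundle over $K$ whose fibre is the surface $\{uv=so^2\}$. Give $K$ a complex structure without curves. Then each map lies over one point of $K$, so $\ell\le2$. For $\ell=2$, the coefficient of the diagonal is an invariant of this surface with a point insertion. It vanishes, because the point can be moved to $s\ne0$, while curves with nonzero intersection with $W_1$ lie over $s=0$.

So $\ell=1$, and the vertex is a cover of degree $k$ of a ruling of $W_1$ or $W_2$. Without the marked point, its class is $(-1)^{k-1}k^{-2}[K]$, by the computation in Lemma~\ref{l:vert}. The insertion is $[W_1][W_2]$.

On $W_1$ the insertion equals $-3H\cdot[W_2]$. The divisor equation gives the factor $-3kH$, and $\xi\cdot\beta=-k$. On $W_2$ we get the factor $3kH$, and $\xi\cdot\beta=k$. Including the edge factor $k$ and using $H^2=6$, we find
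\[
\mathcal G=(\text{terms free of }y)+18\sum_{k\ge1}(-1)^{k-1}\big(t_k'\,y^k-t_k^1\,y^{-k}\big).
\]
Applying $y\partial_y$ gives the lemma.
\end{proof}

\subsection{The mirror computation}\label{s:mirror}

\begin{proof}[Proof of Proposition~\ref{p:tails}]
We apply Theorem~\ref{t:mirror} to $V$. Since we shall restrict to $K$, we may set $\varphi=0$. Let $z_1,z_2$ be the variables of $H,\eta$. Introduce $z$ and $w$ by
\[
z_2=w,\qquad z_1=z\,(1-w)^5w^{-3}.
\]
All series below are power series in $z$ whose coefficients are Laurent series in $w$, apart from logarithms. Put $d=H\cdot\beta$ and $m=\xi\cdot\beta$. The factors of $\eta+\varphi$ and $\eta$ cancel, and
\begin{gather*}
\tilde I:=(1-w)I=\sum_{d\ge0}z^{d+H}(1-w)^{5d+5H+1}\sum_{m\ge-3d}A_{d,m}\,w^{m+\xi},\\
A_{d,m}=\frac{(\xi+5H)_{5d+m}}{(H)_d^5\,(\xi)_m}.
\end{gather*}
For $\xi=0$ only the terms with $m\ge0$ survive, and the binomial theorem turns $\tilde I$ into the series \eqref{e:I}. Hence
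\[
\tilde I^{(0)}=I_0(z),\qquad T=H\log Q+\xi\log y,
\]
where $Q=Q(z)$ is the mirror map of the quintic. The second equation defines $y=y(z,w)$.

\smallskip
\emph{The derivative in $w$.} We have $(\xi+m)A_{d,m}=(\xi+5H+5d+m)A_{d,m-1}$. So the sum over $m$ in $w\partial_w\tilde I$ telescopes, and only the term $m=-3d$ remains. It is divisible by $\xi$. Using $\xi^2=-3H\xi$, we obtain
\begin{equation}\label{e:ODE}
\begin{split}
w\partial_w\tilde I&=\xi\sum_{d\ge0}(-1)^dz_1^{d+H}\,\frac{(3H)_{3d}(2H)_{2d}}{(H)_d^5}\\
&=\xi\,\varpi(z_1)\Big(1+H\big(\log z_1+\mu(z_1)\big)+O(H^2)\Big).
\end{split}
\end{equation}
Here $\varpi$ and $\mu$ are power series with $\varpi(0)=1$ and $\mu(0)=0$. In particular
\begin{equation}\label{e:y}
w\partial_w\log y=\varpi(z_1)/I_0(z).
\end{equation}
So the coefficients of $\log(y/w)$, as a series in $z$, are Laurent polynomials in $w$. The coefficient of $z^0$ is zero.

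\smallskip
\emph{The value at $w=1$.} We claim that $y=1$ at $w=1$. For $H=0$ we have $A_{d,m}=p_d(m+\xi)$, where $p_d(n)=(n+1)\cdots(n+5d)/(d!)^5$. The coefficient of $z^d$ in $I_0\log y$ is therefore
\[
(1-w)^{5d+1}\sum_{m\ge-3d}\big(p_d(m)\log w+p_d'(m)\big)\,w^m .
\]
At $w=1$, the sums $\sum p_d(m)w^m$ and $\sum p_d'(m)w^m$ have poles of order at most $5d+1$ and $5d$. So the expression tends to zero as $w\to1$, which proves the claim.

Thus $(1-y)/(1-w)$ lies in $1+z\,\QQ[w^{\pm1}][\![z]\!]$. Since $z_1=0$ at $w=1$, equation \eqref{e:y} gives
\begin{equation}\label{e:slope}
\frac{1-y}{1-w}\Big|_{w=1}=\frac1{I_0(z)} .
\end{equation}

\smallskip
\emph{Restriction to $K$.} Theorem~\ref{t:mirror} gives
\[
\frac1{I_0}\int_K\tilde I=3(\log Q-3\log y)^2+\mathcal G(Q,y).
\]
Apply $y\partial_y$ with $z$ fixed. By \eqref{e:ODE}, \eqref{e:y} and $\int_K\xi H=-18$, we get
\[
-18\big(\log z_1+\mu(z_1)\big)=-18(\log Q-3\log y)+y\partial_y\mathcal G .
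\]
With Lemma~\ref{l:four}, this becomes
\begin{equation}\label{e:Phi}
\Phi(-1/y)=\log\frac zQ+3\log\frac yw-5\log\frac{1-y}{1-w}+\mu(z_1).
\end{equation}
Every term lies in $\QQ[w^{\pm1}][\![z]\!]$, so we may put $w=1$. By \eqref{e:slope}, the result is $\Phi(-1)=\log(z/Q)+5\log I_0$.
\end{proof}

\appendix

\section{A check in degree one}
This appendix is not needed for the proof. We have $\varpi=1-12z_1+\cdots$ and $\mu=-42z_1+\cdots$. Then \eqref{e:y} and \eqref{e:Phi} give
\[
\Phi(x)=\big(30x^3+140x^2+190x+120x^{-1}+30x^{-2}\big)\,Q+O(Q^2).
\]
So $\Phi(-1)=-170Q+\cdots$. The coefficients of $Q$ in $(t^1_1,t^1_2,t^1_3)$ are $(190,70,10)$, and those in $(t^2_1,t^2_2)$ are $(120,15)$.

Two of these numbers can be seen directly. A line in $Y_1$ has triple contact with $K$ at a point when the second order terms of $f_2$ and $f_3$ have a common zero in the projectivized tangent plane of $K$. Their resultant has class $(2\cdot2+2\cdot3)H=10H$. A line in $Y_2$ is tangent to $K$ when the second and third order terms of $f_3$ have a common zero there. Their resultant has class $(3\cdot3+2\cdot3)H=15H$.

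We can also recover the number of lines. A graph of degree one has a single vertex outside the neck. The weights at this vertex add up to $3$ if it lies in $Y_1$, and to $2$ if it lies in $Y_2$. Cutting one edge, counted with its weight, leaves a tail. By Lemma~\ref{l:vert}, the two cases contribute
\[
\tfrac{30}{3}\,(190-70+10)=1300,\qquad \tfrac{30}{2}\,(120-15)=1575 .
\]
This is the decomposition $2875=1300+1575$ of the lines on a quintic degenerating to a quadric and a cubic \cite{Katz}.

\end{document}
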